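\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\w}{\omega}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vb}{\vec{b}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Local-Encoding-Preserving Secure Network Coding with Private Messages: The Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source sends independent messages to different sinks of an acyclic network with unit-capacity edges, while a wiretapper reads any $r$ edges. The capacity region of this problem has been known for two sinks, and for more sinks only in special cases on separable networks. We determine it for every network, every number of sinks and every $r$, by showing that the cut-set bound of Agarwal, Cardone and Fragouli is tight. The result extends to an arbitrary security level for each set of messages, and to additional sinks that demand all the messages. It is achieved by local-encoding-preserving linear codes in a strong sense: only the source encoder depends on the rates, and nothing depends on the security levels. For given rates, one code leaks the least information that any code can leak, about every set of messages and for every $r$ at once. We also determine the minimum key rate at each point of the region, and show that each private sink can be kept ignorant of the other messages at no cost in rate or key. Finally, we give a deterministic code construction whose running time is polynomial in the size of the network, the number of sinks and $r$.
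\end{abstract}

\section{Introduction}

Cai and Yeung \cite{CY} proved that a source can multicast at rate $C-r$, and no faster, in perfect secrecy from a wiretapper who reads any $r$ edges. Here $C$ is the smallest minimum cut capacity between the source and a sink. Guang, Yeung and Fu \cite{GYF1,GYF2} asked whether the intermediate nodes must be reconfigured when the rate or the security level changes. They called a family of linear codes \emph{local-encoding-preserving} if its members act identically at the intermediate nodes, and they constructed such a family for all achievable pairs of rate and security level.

These results concern one message that every sink demands. When a network serves several users, each has its own message, rate and security level. To decide whether fixed local encodings can serve all such requirements, one must first know which requirements can be served at all. This has been an open problem even when all users share one security level.

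Without a wiretapper, the cut-set bound is tight for a single source with private messages, also when further sinks demand every message \cite{KM}. With a wiretapper, Khisti, Silva and Kschischang \cite{KSK} solved the case of two sinks. Agarwal, Cardone and Fragouli \cite{ACF} posed the problem for any number $m$ of sinks. They proved the outer bound
\begin{equation}\label{eq:acf}
\sum_{i\in J}\w_i\le (C_J-r)^+,\qquad J\subseteq\{1,\ldots,m\},
\end{equation}
where $\w_i$ is the rate of sink $i$, $C_J$ is the minimum cut capacity between the source and the sinks in $J$, and $x^+=\max\{x,0\}$. They showed that it is tight for $m=2$ and gave numerical evidence of tightness for two-layer networks. In \cite{ACF2} they proved tightness for the class of separable networks when $m=3$, when $r=1$, or under a further condition on the cuts. To our knowledge, general networks have remained open even for $m=3$ and $r=1$.

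In this paper we solve the problem. Our results are as follows.
\begin{itemize}
\item The bound \eqref{eq:acf} is tight for all networks, all $m$ and all $r$. More generally, we find the capacity region when each set of messages has its own security level and some sinks demand all the messages (Theorem~\ref{thm:region}).
\item The region is achieved with fixed local encoding kernels and fixed decoders at the private sinks. For given rates, a single code minimizes the leakage about every set of messages against every number of wiretapped edges, among all linear and nonlinear codes (Theorem~\ref{thm:universal}).
\item We determine the minimum key rate at every point of the region for a common security level (Theorem~\ref{thm:key}). The same rates and key suffice if each private sink must also learn nothing about the other messages (Theorem~\ref{thm:conf}).
\item When each message has its own security level, a code for any integer point of the region can be constructed in deterministic polynomial time (Theorem~\ref{thm:algo}). The algorithm enumerates neither wiretap sets nor sets of sinks.
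\end{itemize}

The main step is short. The scheme of \cite{ACF} for general networks first delivers a key to the sinks and then encrypts. We instead fix the decoders first, as part of a generic network code in the sense of Li, Yeung and Cai \cite{LYC}. The source then sends a random input on which these decoders return the right messages. No sink has to recover the key, and the leakage becomes a question about disjoint paths.

Several ingredients come from earlier work. A generic code with precoding at the source was used for two sinks in \cite{KSK}. Our path condition is of the type in Rado's theorem \cite{Rado}. Its counterpart for the reversed network underlies the capacity region of multi-source network error correction found by Dikaliotis \emph{et al.} \cite{MANIAC}. The lower bound on the key follows the single-message argument of \cite{CY}, and the pruning in Theorem~\ref{thm:conf} adapts an uncrossing argument of Lov\'asz \cite{Lovasz}. Our algorithm uses Gabidulin codes for secrecy, as Silva and Kschischang \cite{SK} did for multicast. It needs such a code to meet prescribed subspaces in independent subspaces. Existence theorems of this kind appear in \cite{YH,GXYZ}; we give a deterministic procedure that finds the code.

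The paper proceeds as follows. Section~\ref{sec:pre} gives the model and two standard tools. Section~\ref{sec:flex} constructs the local-encoding-preserving family and derives the capacity region. Section~\ref{sec:key} treats the key rate and confidentiality between sinks. Section~\ref{sec:algo} presents the algorithm, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be a finite directed acyclic graph with unit-capacity edges, possibly parallel, and a source node $s$. We write $\In(v)$ and $\Out(v)$ for the edges entering and leaving $v$, and $[m]$ for $\{1,\ldots,m\}$. The source has messages $M_1,\ldots,M_m$. A \emph{private sink} $t_i\ne s$ demands $M_i$, and every node of a possibly empty set $T$ of \emph{common sinks} demands all the messages. The nodes $t_i$ need not be distinct and may lie in $T$. Multicast is the case where all of them lie in $T$, and the model of \cite{ACF} is the case $T=\emptyset$.

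For $J\subseteq[m]$, let $C_J$ be the least number of edges whose removal disconnects $s$ from all $t_i$ with $i\in J$. Let $C$ be the smallest minimum cut capacity between $s$ and a common sink, or $C=|\Out(s)|$ if $T=\emptyset$. We assume $C\ge1$ and put
\[
\rho(J)=\min\{C_J,C\},\qquad \rho_n(J)=\min\{C_J,n\}\quad(1\le n\le C).
\]
Both functions are nondecreasing in $J$. If $T=\emptyset$, then $\rho(J)=C_J$. For a rate tuple $\vw=(\w_1,\ldots,\w_m)$, we write $\w(J)=\sum_{i\in J}\w_i$ and $w=\w([m])$.

In a code of length $\ell$ over $\Fq$, the messages are independent and uniform with $H(M_i)=\ell\w_i$, where logarithms have base $q$. The source also has an independent \emph{key} $K$, of rate $H(K)/\ell$. As in \cite{CY,GYF2,ACF}, no other node has randomness. Each edge $e$ carries $Y_e\in\Fq^\ell$, a function of the messages and the key if $e\in\Out(s)$, and otherwise a function of the symbols entering its tail. Let $\epsilon$ be the probability that some sink decodes incorrectly. Write $M_S=(M_i:i\in S)$ and $Y_A=(Y_e:e\in A)$. The \emph{leakage} of the code is
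\[
\lambda(S,r)=\frac1\ell\max_{A\subseteq E,\ |A|\le r}I(M_S;Y_A).
\]

\begin{defn}
A \emph{security profile} assigns an integer $r_S\ge0$ to each $S\subseteq[m]$. A tuple $\vw$ is \emph{achievable} for the profile if there are codes with $\ell\to\infty$ whose rates tend to $\vw$, with $\epsilon\to0$ and $\lambda(S,r_S)\to0$ for all $S$. The achievable tuples form the \emph{capacity region}. \emph{Security level $r$} means the profile with $r_S=r$ for all $S$.
\end{defn}

The codes that achieve our regions have zero error and perfect secrecy, so the regions are the same under these stricter requirements. We construct codes of length one. Fractional rates are handled through the network $G^\ell$, in which each edge is replaced by $\ell$ parallel edges. Cut capacities in $G^\ell$ are $\ell$ times those in $G$. A length-one code on $G^\ell$ over $\mathbb F_{q^a}$ is a code of length $a\ell$ on $G$ over $\Fq$, and $r$ edges of $G$ correspond to $\ell r$ edges of $G^\ell$.

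To describe linear codes, we add $C$ \emph{imaginary edges} $d_1,\ldots,d_C$ entering $s$. For each $i$ we also add $C$ \emph{output edges} $z_{i,1},\ldots,z_{i,C}$, from $t_i$ to a dummy node with no outgoing edges. They represent values computed inside $t_i$ and cannot be wiretapped. A linear code on this \emph{extended network} assigns local encoding coefficients $k_{d,e}$ to adjacent pairs of edges. Its global encoding kernels are the column vectors $\vf_e=\sum_d k_{d,e}\vf_d$, where the kernels of the imaginary edges are the standard basis of $\Fq^C$. Let $\vf^{\,(n)}_e$ consist of the first $n$ coordinates of $\vf_e$. If a row vector $\mathbf x$ is fed into $d_1,\ldots,d_n$ and zeros into the other imaginary edges, then $e$ carries $\mathbf x\vf^{\,(n)}_e$.

A set $F$ of non-imaginary edges is \emph{$n$-linked} if there are $|F|$ edge-disjoint paths that start with edges among $d_1,\ldots,d_n$ and end with the edges of $F$. Let $\mu_n(F)$ be the largest size of an $n$-linked subset of $F$. By Menger's theorem, $\mu_n(F)$ is also the least size of an edge set meeting every path from $\{d_1,\ldots,d_n\}$ to $F$. The kernels of such a set span those of $F$, so in every linear code
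\begin{equation}\label{eq:rankcut}
\dim\big\langle \vf^{\,(n)}_e:e\in F\big\rangle\le\mu_n(F).
\end{equation}

The first tool is the algorithm of Jaggi \emph{et al.} \cite{Jaggi}, in the form we need.

\begin{prop}\label{prop:lif}
Suppose that $F_j$ is $n_j$-linked for $1\le j\le N$, and let $q>N$. There is a linear code over $\Fq$ in which, for every $j$, the vectors $\vf^{\,(n_j)}_e$, $e\in F_j$, are linearly independent. It can be found in time polynomial in $N$, $\log q$ and the size of the extended network.
\end{prop}

\begin{IEEEproof}
Choose a path system for each $F_j$, and add to it the one-edge paths $d_{n_j+1},\ldots,d_C$. It suffices to make the kernels of the last edges of each system independent in $\Fq^C$. We visit the edges in an ancestral order. In each system we keep the kernels of the most recently visited edges of its paths independent. This holds at the start, for the imaginary edges.

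When $e$ is visited, each system using $e$ forbids $\vf_e$ to lie in the span of the current kernels of its other paths. That span does not contain the kernel of the predecessor of $e$. It therefore cuts out a proper subspace of the space available for $\vf_e$.

A vector outside fewer than $q$ proper subspaces can be found one subspace at a time. If the current vector lies in the next subspace, add a nonzero multiple of a vector outside that subspace. Each earlier subspace excludes at most one multiple.
\end{IEEEproof}

The second tool is the source encoder of Cai and Yeung \cite{CY}. Let $\vb_1,\ldots,\vb_w\in\Fq^n$ be linearly independent, and let $Q$ be an invertible matrix with these first $w$ columns. The source arranges its $w$ message symbols in a row $\mathbf m$, draws a uniform key $\mathbf k\in\Fq^{n-w}$, and sends
\begin{equation}\label{eq:encoder}
\mathbf x=(\mathbf m\ \ \mathbf k)\,Q^{-1}.
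\end{equation}
Then $\mathbf x$ is uniform and $\mathbf x\vb_j$ is the $j$th message symbol. Let $\mB_S$ be the span of the $\vb_j$ that belong to the messages in $S$, and let $\mL_A=\langle\vf^{\,(n)}_e:e\in A\rangle$. The entropy of a linear function of $\mathbf x$ is its rank, which gives the following.

\begin{prop}\label{prop:leak}
With the encoder \eqref{eq:encoder},
\[
I(M_S;Y_A)=\dim\mB_S+\dim\mL_A-\dim(\mB_S+\mL_A)=\dim(\mB_S\cap\mL_A).
\]
\end{prop}

\section{Secure Network Coding for Flexible Rates and Security Levels}\label{sec:flex}

We will show that the least possible leakage at rates $\vw$ is
\begin{equation}\label{eq:Lambda}
\Lambda(S,r)=\max_{J\subseteq S}\big\{\w(J)-(\rho(J)-r)^+\big\}.
\end{equation}
The choice $J=\emptyset$ shows that $\Lambda(S,r)\ge0$. The lower bound is the cut-set argument of \cite{CY,ACF}, with the leakage term retained. Put $\eta=h(\epsilon)+\epsilon\ell w$, where $h$ is the binary entropy function.

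\begin{lemma}\label{lem:converse}
Every code satisfies $\lambda(S,r)\ge\Lambda(S,r)-\eta/\ell$ for all $S$ and $r$.
\end{lemma}

\begin{IEEEproof}
Let $\emptyset\ne J\subseteq S$. Some set $D$ of $\rho(J)$ edges separates $s$ either from all $t_i$ with $i\in J$, or from a common sink. The symbols received by these sinks are functions of $Y_D$. Fano's inequality gives $H(M_J\mid Y_D)\le\eta$. Hence, for every $A\subseteq D$,
\begin{equation}\label{eq:cut}
\ell\w(J)\le\eta+I(M_J;Y_A)+H(Y_D\mid Y_A).
\end{equation}
Take $|A|=\min\{r,|D|\}$. The last two terms are at most $\ell\lambda(S,r)$ and $\ell(\rho(J)-r)^+$.
\end{IEEEproof}

\subsection{Approach and Technique}

In multicast, the vectors $\vb_j$ in \eqref{eq:encoder} may be chosen anywhere, because every sink recovers $\mathbf x$. A private sink may see only a small part of $\mathbf x$. The vectors of its message must lie in the span of the kernels it receives, and they must still be independent of those of the other sinks and of the wiretapper. We take them to be the kernels of the sink's own output edges. Decodability is then automatic, and both independence requirements concern paths.

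For a tuple $\vw$ of integers between $0$ and $C$, let
\[
Z_S=\{z_{i,k}:i\in S,\ 1\le k\le\w_i\}.
\]

\begin{lemma}\label{lem:paths}
For $1\le n\le C$, $S\subseteq[m]$ and $A\subseteq E$,
\[
\mu_n(Z_S\cup A)\ge\min_{J\subseteq S}\Big\{\w(S\setminus J)+\max\{\mu_n(A),\rho_n(J)\}\Big\}.
\]
In particular, $Z_{[m]}$ is $n$-linked if $\w(J)\le\rho_n(J)$ for all $J$.
\end{lemma}

\begin{IEEEproof}
Let $X$ be an edge set meeting every path from $\{d_1,\ldots,d_n\}$ to $Z_S\cup A$. Let $J$ consist of those $i\in S$ for which $Z_{\{i\}}\not\subseteq X$, and let $X'$ be $X$ without its output edges. Then $|X|\ge\w(S\setminus J)+|X'|$.

A path ending in $A$ contains no output edge, so it meets $X'$. Thus $|X'|\ge\mu_n(A)$.

If $X'$ contains $d_1,\ldots,d_n$, then $|X'|\ge n$. Otherwise, $X'$ meets every path in $G$ from $s$ to a node $t_i$ with $i\in J$. Indeed, a path avoiding $X'$ could be extended at both ends by edges outside $X$. So $|X'|\ge C_J$ in this case, and $|X'|\ge\rho_n(J)$ in both.

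Menger's theorem now gives the inequality. For the last assertion, take $A=\emptyset$ and $S=[m]$.
\end{IEEEproof}

\begin{thm}\label{thm:universal}
Let $q>C\,2^{|E|+mC}$. There is one linear code over $\Fq$ on the extended network with the following property. Let $1\le n\le C$, and let $\vw$ be any tuple of nonnegative integers with $\w(J)\le\rho_n(J)$ for all $J$. Then a suitable matrix $Q$ in \eqref{eq:encoder} gives a zero-error code with rates $\vw$ and $n-w$ key symbols, in which $t_i$ reads $M_i$ from its first $\w_i$ output edges, and
\begin{equation}\label{eq:leak}
I(M_S;Y_A)\le\max_{J\subseteq S}\big\{\w(J)-(\rho_n(J)-|A|)^+\big\}
\end{equation}
for all $S\subseteq[m]$ and $A\subseteq E$. For $n=C$, this code has
\[
\lambda(S,r)=\Lambda(S,r)\qquad\text{for all $S$ and all $r$},
\]
and no zero-error code with rates $\vw$ has a smaller leakage for any $S$ and $r$.
\end{thm}

\begin{IEEEproof}
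Apply Proposition~\ref{prop:lif} to all pairs $(n,F)$ such that $F$ is $n$-linked. There are at most $C\,2^{|E|+mC}$ of them. In the resulting code, \eqref{eq:rankcut} is an equality for all $n$ and $F$. This code does not depend on $\vw$.

Now fix $n$ and $\vw$. By Lemma~\ref{lem:paths}, the $w$ vectors $\vf^{\,(n)}_z$, $z\in Z_{[m]}$, are independent. Use them as $\vb_1,\ldots,\vb_w$ in \eqref{eq:encoder}. Then $z_{i,k}$ carries the $k$th symbol of $M_i$. A common sink $t$ has $\mu_n(\In(t))=n$, so it recovers $\mathbf x$ and hence all the messages.

By Proposition~\ref{prop:leak} and Lemma~\ref{lem:paths},
\begin{align*}
I(M_S;Y_A)&=\w(S)+\mu_n(A)-\mu_n(Z_S\cup A)\\
&\le\max_{J\subseteq S}\Big\{\w(J)+\mu_n(A)-\max\{\mu_n(A),\rho_n(J)\}\Big\}\\
&=\max_{J\subseteq S}\big\{\w(J)-(\rho_n(J)-\mu_n(A))^+\big\}.
\end{align*}
Since $\mu_n(A)\le|A|$, this proves \eqref{eq:leak}. For $n=C$ we obtain $\lambda(S,r)\le\Lambda(S,r)$. Lemma~\ref{lem:converse} with $\eta=0$ gives the reverse inequality for every zero-error code.
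\end{IEEEproof}

The codes in Theorem~\ref{thm:universal} differ only at the source, so they form a local-encoding-preserving family. With $n=C$, even the source need not know the security requirements. Once the rates are fixed, there is no trade-off between protecting different sets of messages, or between resisting wiretappers of different strengths.

\subsection{The Capacity Region}

\begin{thm}\label{thm:region}
For every security profile, the capacity region is the set of nonnegative tuples $\vw$ such that
\begin{equation}\label{eq:region}
\w(J)\le(\rho(J)-r_S)^+\qquad\text{for all }J\subseteq S\subseteq[m].
\end{equation}
Every rational point of the region is attained by a linear code with zero error and perfect secrecy. In particular, the capacity region at security level $r$ is
\[
\mR_r=\big\{\vw\ge\vec 0:\ \w(J)\le(\rho(J)-r)^+\text{ for all }J\subseteq[m]\big\},
\]
which for $T=\emptyset$ is the region \eqref{eq:acf}.
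\end{thm}

\begin{IEEEproof}
Condition \eqref{eq:region} says that $\Lambda(S,r_S)=0$ for all $S$. It is necessary by Lemma~\ref{lem:converse}.

Conversely, suppose that $\vw$ satisfies \eqref{eq:region}. The integer tuple $(\lfloor\ell\w_i\rfloor)_{i\in[m]}$ satisfies the same conditions on $G^\ell$, with levels $\ell r_S$. Apply Theorem~\ref{thm:universal} to $G^\ell$ with $n=\ell C$. The resulting code on $G$ has zero error and $\lambda(S,r_S)=0$ for all $S$. Its rates tend to $\vw$ as $\ell\to\infty$, and equal $\vw$ when $\ell\vw$ is integral.
\end{IEEEproof}

For multicast with $m=1$, Theorem~\ref{thm:region} is the theorem of Cai and Yeung. For multicast with $C$ messages of rate one and $r_S=C-|S|$, it gives strongly secure codes in the sense of \cite{HY}. If only single messages are protected, as in \cite{BN}, with $r_{\{i\}}=r_i$ and all other levels zero, the region is given by $\w_i\le(\rho(\{i\})-r_i)^+$ and $\w(J)\le\rho(J)$.

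\begin{rem}
A much smaller field suffices for one integer tuple $\vw\ne\vec0$ in $\mR_r$, where $r\ge1$. Let $\mA_r$ be the collection of primary edge subsets of size $r$ \cite{GY}. Each of them is $n$-linked for $n=w+r$, and every set of at most $r$ edges is separated from $s$ by one of them (see the proof of \cite[Lemma~3]{GYF2}). By Lemma~\ref{lem:paths}, $Z_{[m]}\cup A$ is $n$-linked for each $A\in\mA_r$. Apply Proposition~\ref{prop:lif} to these sets and to one $n$-linked set of $n$ edges entering each common sink. Then $q>|\mA_r|+|T|$ suffices. This is at most twice the threshold used for multicast in \cite{GYF2}.
\end{rem}

\begin{eg}\label{eg:band}
Let $s$ have one edge to each of the relays $v_1,\ldots,v_{m+r}$, let $t_i$ have one edge from each of $v_i,\ldots,v_{i+r}$, and let $T=\emptyset$. Then $C_J\ge|J|+r$ for nonempty $J$, so $(1,\ldots,1)\in\mR_r$. Serving one sink at a time would give total rate $1$ instead of $m$.

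Here the code can be written down. Take a prime $q\ge m+r$, and let $v_j$ forward $x_j$. Sink $t_i$ computes the $r$th difference
\[
M_i=\sum_{k=0}^r(-1)^k\binom rk x_{i+k}.
\]
The source picks a uniform solution of these $m$ equations. Two solutions differ by the values at $1,\ldots,m+r$ of a polynomial of degree less than $r$. Hence any $r$ of the $x_j$ are uniform given the messages.
\end{eg}

\section{Secure Network Coding with Minimum Key and Confidential Messages}\label{sec:key}

In this section we fix a security level $r\ge1$ and a nonzero tuple $\vw\in\mR_r$. Let $P=\{i:\w_i>0\}$. Membership in $\mR_r$ is equivalent to
\begin{equation}\label{eq:support}
\w(J)+r\le\rho(J)\qquad\text{for all nonempty }J\subseteq P.
\end{equation}
Define
\[
\theta=\max_{\emptyset\ne J\subseteq P}\frac{\w(J)}{\rho(J)-r}\in(0,1].
\]

We first record a consequence of Theorem~\ref{thm:universal}. Suppose that $\vw$ is integral, and take $n=w+r$, which is at most $C$ by \eqref{eq:support}. The code then uses $r$ key symbols. Moreover, $\rho_n(J)\ge\w(J)+r$ whenever $J$ meets $P$, so \eqref{eq:leak} gives
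\begin{equation}\label{eq:ramp}
I(M_{[m]};Y_A)\le(|A|-r)^+\qquad\text{for all }A\subseteq E.
\end{equation}

\begin{thm}\label{thm:key}
The least limiting key rate with which $\vw$ is achievable at security level $r$ is $r\theta$.
\end{thm}

\begin{IEEEproof}
The tuple $\vw/\theta$ lies in $\mR_r$. Apply \eqref{eq:ramp} on $G^\ell$, with rates $\lfloor\ell\w_i/\theta\rfloor$ and level $\ell r$. This gives perfectly secure codes with key rate $r$ and rates tending to $\vw/\theta$. Using them for a fraction $\theta$ of the time achieves $\vw$ with key rate $r\theta$.

For the converse, let $J$ attain the maximum that defines $\theta$. Let $c=\rho(J)$, and let $D$ be the cut in the proof of Lemma~\ref{lem:converse}. Put $\delta=\ell\lambda([m],r)$. Let $\bar H$ be the average of $H(Y_A)$ over the $r$-subsets $A$ of $D$. Han's inequality \cite{Han} states that $H(Y_D)/c\le\bar H/r$. Averaging \eqref{eq:cut} over $A$, we obtain
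\[
\ell\w(J)\le\eta+\delta+H(Y_D)-\bar H\le\eta+\delta+\frac{c-r}{r}\,\bar H.
\]
Each $Y_A$ is a function of the messages and the key, so
\[
H(Y_A)=I(M_{[m]};Y_A)+H(Y_A\mid M_{[m]})\le\delta+H(K).
\]
Along an achieving sequence, $\eta/\ell$ and $\delta/\ell$ tend to zero. Therefore $\liminf H(K)/\ell\ge r\w(J)/(c-r)=r\theta$.
\end{IEEEproof}

Thus a key of rate $r$ always suffices, however many sinks there are. One might expect that sharing so short a key lets one sink read the message of another. The next lemma allows us to prevent this. For the rest of the section, assume that the private sinks are distinct, lie outside $T$, and have no outgoing edges in $G$.

\begin{lemma}\label{lem:prune}
If $\vw$ is integral, one can delete edges entering the private sinks so that \eqref{eq:support} still holds, $|\In(t_i)|\le\w_i+r$ for $i\in P$, and $\In(t_i)=\emptyset$ for $i\notin P$.
\end{lemma}

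\begin{IEEEproof}
Deleting an edge that enters $t_i$ affects no path to another sink. So we may delete all edges entering $t_i$ for $i\notin P$, and we need only preserve the inequalities $C_J\ge\w(J)+r$ for nonempty $J\subseteq P$.

For $U\subseteq V\setminus\{s\}$, let $d^-(U)$ be the number of edges entering $U$, and let $J_U=\{i\in P:t_i\in U\}$. The inequalities to be preserved are equivalent to
\begin{equation}\label{eq:vertexcut}
d^-(U)\ge\w(J_U)+r\qquad\text{whenever }J_U\ne\emptyset.
\end{equation}
Delete edges entering the private sinks for as long as \eqref{eq:vertexcut} remains true. In the final graph, call $U$ \emph{tight} if $J_U\ne\emptyset$ and equality holds in \eqref{eq:vertexcut}.

Fix $i\in P$. Every edge entering $t_i$ enters some tight set, since it could not be deleted. The function $d^-$ is submodular and $U\mapsto\w(J_U)$ is modular. Hence the intersection of two tight sets containing $t_i$ is tight. Let $U$ be the intersection of all tight sets containing $t_i$. Every edge entering $t_i$ enters $U$, and $t_i$ has no outgoing edges, so
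\[
\w(J_U)+r=d^-(U)=|\In(t_i)|+d^-(U\setminus\{t_i\}).
\]
If $J_U=\{i\}$, this gives $|\In(t_i)|\le\w_i+r$. Otherwise \eqref{eq:vertexcut} applies to $U\setminus\{t_i\}$ and gives $|\In(t_i)|\le\w_i$.
\end{IEEEproof}

\begin{thm}\label{thm:conf}
Every nonzero $\vw\in\mR_r$ is achievable at security level $r$, with key rate $r\theta$, by codes that also satisfy
\[
I\big(M_{[m]\setminus\{i\}};Y_{\In(t_i)}\,\big|\,M_i\big)=0\qquad\text{for all }i\in[m].
\]
\end{thm}

\begin{IEEEproof}
First let $\vw$ be integral. Prune the network by Lemma~\ref{lem:prune}, and use the code of \eqref{eq:ramp} on the remaining edges. Taking $A=\In(t_i)$ gives $I(M_{[m]};Y_{\In(t_i)})\le\w_i$. Since $t_i$ decodes $M_i$, we have $I(M_i;Y_{\In(t_i)})=\w_i$. The chain rule gives the assertion. In general, apply this on $G^\ell$ to the rates $\lfloor\ell\w_i/\theta\rfloor$ at level $\ell r$, and share time as in Theorem~\ref{thm:key}.
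\end{IEEEproof}

The pruning depends on the rates and the level, so Theorem~\ref{thm:conf} is not asserted for a single local-encoding-preserving family. The theorem also cannot be extended to coalitions of sinks. In Example~\ref{eg:band}, let $m\ge r+2$ and consider any zero-error, perfectly secure code with unit rates. Each edge entering $t_i$ has entropy $\ell$ given the other $r$. These $r+1$ edges therefore have joint entropy $(r+1)\ell$, and they determine the symbols sent to $v_i,\ldots,v_{i+r}$. So $t_1$ and $t_{r+2}$ together can decode $M_2$.

\section{An Algorithm for Code Construction}\label{sec:algo}

The proof of Theorem~\ref{thm:universal} treats exponentially many edge sets. The algorithms in \cite{GYF2} likewise run through $\mA_r$, whose size can be exponential in $r$. For multicast, a Gabidulin code at the source avoids this \cite{SK}. It cannot simply be added here, since a sink that sees only part of $\mathbf x$ could not undo it. We must find a Gabidulin code that fits the subspaces seen by the sinks.

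Suppose that message $i$ has an integer rate $\w_i\ge1$ and its own level $r_i\ge0$; messages of rate zero are discarded. Let
\[
r^*=\max_i r_i,\qquad S_u=\{i:r_i\ge u\}\quad(0\le u\le r^*).
\]
We require that $M_{S_u}$ be secret from any $u$ edges, for every $u$. By Theorem~\ref{thm:region}, this is possible exactly when
\begin{equation}\label{eq:levels}
\w(J)+\min_{i\in J}r_i\le\rho(J)\qquad\text{for all nonempty }J\subseteq[m].
\end{equation}
Put $n=\max_{0\le u\le r^*}(\w(S_u)+u)$. Condition \eqref{eq:levels} implies $n\le C$.

\begin{thm}\label{thm:algo}
There is a deterministic algorithm, running in time polynomial in $|E|$, $m$ and $|T|$, that decides \eqref{eq:levels}. When \eqref{eq:levels} holds, it outputs a zero-error linear code of length one with rates $\vw$ and $\lambda(S_u,u)=0$ for all $u$. The code is over $\bL=\mathbb F_{q^n}$ for a prime $q=O(mC+|T|)$, and it uses $n-w$ key symbols.
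\end{thm}

We use the following fact about Moore matrices \cite[Lemma~3.51]{LN}. If $\gamma_1,\ldots,\gamma_a\in\bL$ are linearly independent over $\Fq$, then the $a\times a$ matrix with $(u,k)$ entry $\gamma_k^{q^{u-1}}$ is invertible.

For an $n\times n$ matrix $\Phi$, let $\Phi_u$ denote its first $u$ rows. Given a linear code, let $W_i$ be the $n\times(\w_i+r_i)$ matrix whose $k$th column is $\vec g_{i,k}=\vf^{\,(n)}_{z_{i,k}}$. Define
\[
\Gamma(\Phi)=\begin{bmatrix}
W_1&W_2&\cdots&W_m\\
\Phi_{r_1}W_1&0&\cdots&0\\
0&\Phi_{r_2}W_2&\cdots&0\\
\vdots&&\ddots&\vdots\\
0&0&\cdots&\Phi_{r_m}W_m
\end{bmatrix}.
\]
The algorithm first finds an unstructured $\Phi$ for which $\Gamma(\Phi)$ has full column rank. It then turns $\Phi$ into a Moore matrix, one parameter at a time, without losing this property.

\begin{algo}\label{algo}\normalfont
Let $N=1+\sum_i r_i+|T|$, and let $q$ be the least prime greater than $\max\{N,m+1\}$.
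\begin{enumerate}
\item Check that $n\le C$ and that the sets
\[
Z_{[m]}\qquad\text{and}\qquad Z_{S_u}\cup\{z_{i,\w_i+1},\ldots,z_{i,\w_i+u}\}\quad(i\in[m],\ 1\le u\le r_i)
\]
are $n$-linked. If not, reject. Otherwise apply Proposition~\ref{prop:lif} over $\Fq$ to these sets, together with an $n$-linked set of $n$ edges entering each common sink.

\item For $u=1,\ldots,r^*$, choose a row vector $\phi_u\in\Fq^n$ such that, for every $i\in S_u$,
\[
\phi_u\vec g_{i,k}=0\quad(1\le k\le\w_i),\qquad
\det\big[\phi_a\vec g_{i,\w_i+k}\big]_{1\le a,k\le u}\ne0.
\]
Complete these rows to an invertible matrix $\Phi^0$. Choose a maximal square submatrix of $\Gamma$ that is invertible at $\Phi^0$, and let $p(\Phi)$ be its determinant multiplied by $\det\Phi$.

\item Take a basis $\beta_1,\ldots,\beta_n$ of $\bL$ over $\Fq$. Let $\Omega=[\beta_k^{q^{u-1}}]_{1\le u,k\le n}$ and $\Theta=\Omega^{-1}\Phi^0$. Replace each entry of $\Theta$ in turn by an element of $\Fq$, keeping $p(\Omega\Theta)\ne0$. At the end, put $\Phi=\Omega\Theta$.

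\item For each $i$, choose $\w_i$ independent vectors $\vec a_{i,1},\ldots,\vec a_{i,\w_i}$ over $\bL$ in the null space of $\Phi_{r_i}W_i$. Use the vectors $\vb_{i,k}=W_i\vec a_{i,k}$ in the encoder \eqref{eq:encoder} over $\bL$. Sink $t_i$ obtains the $k$th symbol of $M_i$ as $(\mathbf xW_i)\vec a_{i,k}$.
\end{enumerate}
\end{algo}

\noindent\textbf{Verification of Algorithm~\ref{algo}:}

\emph{Step 1.} Assume \eqref{eq:levels}. For every nonempty $J\subseteq S_u$ we have $\w(J)+u\le\rho_n(J)$. With $u=0$, Lemma~\ref{lem:paths} shows that $Z_{[m]}$ is $n$-linked. For $1\le u\le r_i$, apply the lemma to the tuple that equals $\vw$ on $S_u$ and zero elsewhere, with its $i$th coordinate increased by $u$. This shows that the other sets are $n$-linked, so the algorithm does not reject. Conversely, we show below that it produces a valid code whenever it does not reject. In that case \eqref{eq:levels} holds by Theorem~\ref{thm:region}.

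\emph{Step 2.} Suppose that $\phi_1,\ldots,\phi_{u-1}$ have been chosen, and let $i\in S_u$. Expanding the required determinant along its last row writes it as $\phi_u\vec v_i$. Here $\vec v_i$ is a combination of $\vec g_{i,\w_i+1},\ldots,\vec g_{i,\w_i+u}$, and its last coefficient is the previous determinant (or $1$ if $u=1$). That coefficient is nonzero. By Step~1, $\vec v_i$ therefore lies outside the span of the kernels of $Z_{S_u}$.

Thus each $i\in S_u$ excludes a proper subspace of the annihilator of that span. There are at most $m<q$ such subspaces, and $\phi_u$ can be found as in the proof of Proposition~\ref{prop:lif}. Taking $i$ with $r_i=r^*$ shows that the chosen rows are independent.

We claim that $\Gamma(\Phi^0)$ has full column rank. Let $(\vec a_1,\ldots,\vec a_m)$ lie in its null space. The first $\w_i$ columns of $\Phi^0_{r_i}W_i$ are zero, and the last $r_i$ form an invertible matrix. So the last $r_i$ coordinates of each $\vec a_i$ vanish. The equation $\sum_iW_i\vec a_i=\vec0$ now involves only the kernels of $Z_{[m]}$, which are independent. Hence every $\vec a_i$ is zero. The polynomial $p$ is therefore well defined, and $p(\Phi^0)\ne0$.

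\emph{Step 3.} Adding $\tau$ to one entry of $\Theta$ adds $\tau$ times a fixed rank-one matrix to $\Omega\Theta$. This changes $\Gamma(\Omega\Theta)$ by $\tau$ times a fixed matrix of rank at most $m$, one for each diagonal block. Hence $p(\Omega\Theta)$ is a polynomial of degree at most $m+1$ in that entry. It is not the zero polynomial, because its current value is nonzero. Since $q>m+1$, one of any $m+2$ elements of $\Fq$ can be substituted.

At the end, $\Gamma(\Phi)$ has full column rank, and $\Theta$ is an invertible matrix over $\Fq$. The coordinates of $\mathbf h=(\beta_1,\ldots,\beta_n)\Theta$ are thus a basis of $\bL$ over $\Fq$. As $\Theta$ has entries in $\Fq$, the $(u,k)$ entry of $\Phi$ is $h_k^{q^{u-1}}$.

\emph{Step 4.} The matrix $\Phi_{r_i}W_i$ has $r_i$ rows and $\w_i+r_i$ columns, so the vectors $\vec a_{i,k}$ exist. A linear dependence among the $\vb_{i,k}$ would give a nonzero vector in the null space of $\Gamma(\Phi)$. So the $\vb_{i,k}$ are independent and the encoder is defined. Sink $t_i$ has $\mathbf xW_i$ on its output edges and computes $\mathbf x\vb_{i,k}$. Every common sink recovers $\mathbf x$.

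It remains to prove secrecy. Let $1\le u\le r^*$ and $|A|\le u$. If $i\in S_u$, then $\Phi_u\vb_{i,k}=\vec0$, so $\Phi_u$ vanishes on $\mB_{S_u}$. The global encoding kernels have entries in $\Fq$. Hence $\mL_A$, taken over $\bL$, has a basis $\vec y_1,\ldots,\vec y_a\in\Fq^n$ with $a\le u$. The elements $\gamma_k=\mathbf h\vec y_k$ are independent over $\Fq$, and the $j$th coordinate of $\Phi_u\vec y_k$ is $\gamma_k^{q^{j-1}}$. By the fact on Moore matrices, $\Phi_u$ is injective on $\mL_A$. Therefore $\mB_{S_u}\cap\mL_A=\{\vec0\}$, and Proposition~\ref{prop:leak} gives $I(M_{S_u};Y_A)=0$.

\medskip
\noindent\textbf{Field Size of Algorithm~\ref{algo}:}

If $n\le C$, then $r_i\le C$ for all $i$. Bertrand's postulate gives $q=O(mC+|T|)$. Each symbol thus has $O(C\log(mC+|T|))$ bits, and all coefficients at the intermediate nodes lie in the prime field $\Fq$. If all levels equal $r$, then $n=w+r$ and the key has $r$ symbols. By Theorem~\ref{thm:key}, this is optimal whenever one of the inequalities \eqref{eq:levels} is an equality.

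\medskip
\noindent\textbf{Complexity of Algorithm~\ref{algo}:}

The test $n\le C$ can be made first, after which $N\le1+mC+|T|$. Step~1 uses $N$ maximum flow computations and Proposition~\ref{prop:lif}. The field $\bL$ can be constructed deterministically in time polynomial in $q$ and $n$ \cite{Shoup}. Step~3 evaluates $p$ at most $(m+2)n^2$ times, each time through determinants of order at most $mC$ over $\bL$. The other steps are linear algebra on matrices of polynomial size. Since $C\le|E|$, this completes the proof of Theorem~\ref{thm:algo}.

\section{Conclusion}\label{sec:concl}

We have determined the capacity region of a single-source wiretap network with any number of private and common sinks, for every security profile. The cut-set bound is tight. One choice of local encoding kernels and private decoders serves all integer rate tuples and all profiles, so the flexibility sought in \cite{GYF1,GYF2} costs no rate in this wider setting. For a common security level, we also found the minimum key rate and showed that confidentiality between individual sinks is free. For per-message levels, we gave a deterministic polynomial-time construction.

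Our algorithm treats one tuple of rates and levels at a time. We do not know how to construct the single code of Theorem~\ref{thm:universal} in deterministic polynomial time, and we do not claim that our field sizes are optimal. The assumptions of equal edge capacities and of randomness only at the source are essential to the form of the answer. With unequal capacities the cut-set bound can fail to be tight already for one sink \cite{CHK}. With randomness at other nodes, the one-sink problem is as hard as general multiple-unicast network coding \cite{HHLK}.

\end{document}
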